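\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Local limit theorems for multiple integrals with respect to independently scattered measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a square integrable L\'evy noise with exponent $\psi$. Suppose that multiple integrals of a fixed order with respect to $M$ have unit variance and converge in law to a standard Gaussian variable. We prove that their densities then converge uniformly, with all their derivatives, as soon as $-\mathrm{Re}\,\psi$ grows at least logarithmically. This condition on the noise is also necessary. No moment beyond the second is needed, and the L\'evy measure may be purely atomic. When fourth moments exist, the error in each $C^k$ norm is at most a constant times the square root of the fourth cumulant. For the Gamma noise and similar noises, convergence in law to any limit, together with convergence of the variances, implies convergence in total variation. We give applications to homogeneous sums and to L\'evy-driven moving averages.
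\end{abstract}

\section{Introduction}

In this paper we find the L\'evy noises for which every central limit theorem for multiple integrals is automatically a local limit theorem. Our starting point is the work of Peccati and Taqqu \cite{PT}, who set out to carry the limit theory of the Wiener chaos \cite{NuPe} over to square integrable, independently scattered random measures. They compared a multiple integral with a decoupled one, whose conditional characteristic function is the exponential of a random L\'evy--Khinchine exponent. That comparison is made at a fixed frequency, and it yields weak and stable convergence. To reach densities one has to control all frequencies at once.

\medskip

Let $M$ be a centered L\'evy noise with exponent $\psi$ and L\'evy measure $\nu$, and let $F_n=I_d(f_n)$ be multiple integrals with $\E F_n^2=1$. Write $p_F$ for the density of $F$, and $\phi$ for that of a standard Gaussian variable $N$. Our main result, Theorem \ref{T:main}, is that the implication
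\[
F_n\overset{\rm law}{\longrightarrow}N\quad\Longrightarrow\quad \|p_{F_n}^{(k)}-\phi^{(k)}\|_\infty\to0\ \text{ for every }k\ge0
\]
holds for all orders and all kernels if, and only if,
\begin{equation}
\liminf_{|\lambda|\to\infty}\frac{-\mathrm{Re}\,\psi(\lambda)}{\log|\lambda|}>0. \tag{HW}
\end{equation}
This type of condition goes back to Hartman and Wintner \cite{HW}. Under (HW) the entropy and the Fisher information converge as well. Moreover, for small fourth cumulant,
\[
\|p_F^{(k)}-\phi^{(k)}\|_\infty\le C\sqrt{\E F^4-3}
\]
(Theorem \ref{T:rate}). Non-Gaussian limits, such as the mixtures studied in \cite{PT}, can have unbounded densities. For them we prove convergence in total variation, under a different condition on $\nu$ (Theorem \ref{T:TV}).

\medskip

For Gaussian noise these questions have been answered. Absolute continuity is due to Shigekawa \cite{Sh}, and convergence in total variation to Nourdin and Poly \cite{NoPo}. Hu, Lu and Nualart \cite{HLN} obtained the convergence of densities under negative moment assumptions, which Herry, Malicet and Poly \cite{HMP} removed in their \emph{superconvergence} theorem. The same authors treated quadratic forms in independent variables carrying a Dirichlet structure \cite{HMP2}. Bally and Caramellino \cite{BC} proved total variation results for polynomials in variables satisfying a Doeblin condition. On the Poisson chaos, the bounds known to us concern weak distances, such as those of Wasserstein and Kolmogorov \cite{PSTU,DP,DVZ,Zh}.

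\medskip

The proofs in \cite{HLN,HMP,HMP2} differentiate with respect to the noise, and (HW) provides no such calculus. We work with the random exponent instead. Weyl differencing, in the form of G\"otze's symmetrization inequality \cite{Go}, reduces the problem to a decoupled integral. We bound its exponent from below by testing the integrand against sparse Poisson samples. With the samples frozen, the tests form a vector of integrals of order $d-1$, whose density is bounded by induction. The idea of freezing a good random compression to lower the order comes from \cite{HMP}, where Gaussian matrices are applied to the Malliavin Hessian.

\medskip

Section 2 contains the estimate for decoupled integrals. Section 3 transfers it to multiple integrals and shows that normal convergence implies its hypothesis. The limit theorems are proved in Section 4, and two applications are given in Section 5.

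\section{A decay estimate for decoupled integrals}

Let $(Z,\mathcal Z,\mu)$ be a standard Borel space with a $\sigma$-finite measure, which may have atoms. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for $L^2$ norms and inner products, and $[d]=\{1,\dots,d\}$. Given $f\in L^2(\mu^d)$, a non-empty $A\subseteq[d]$ and $x\in Z^A$, the \emph{section} $f(x,\cdot)$ is a function of the other variables. It is a number when $A=[d]$.

\medskip

\noindent\textbf{Definition A --} For $f\in L^2(\mu^d)$, not necessarily symmetric, put
\[
s_A(f)^4=\int\|f(x,\cdot)\|^4\,\mu^A(dx),\qquad
t_A(f)^4=\iint\langle f(x,\cdot),f(y,\cdot)\rangle^2\,\mu^A(dx)\mu^A(dy),
\]
\[
\|f\|_\star=\sum_{A\ne\varnothing}s_A(f)+\sum_{A\neq\varnothing,[d]}t_A(f),\qquad
\gamma(f)=\inf_{f=f'+f''}\big(\|f'\|_\star+\|f''\|\big).
\]

\noindent\textbf{Remarks --} (a) The number $t_A(f)$ is the Schatten $4$-norm of the operator from $L^2(\mu^{A^c})$ to $L^2(\mu^A)$ with kernel $f$. Hence $t_A(f)\le\|f\|$, and $\gamma$ is a seminorm with $\gamma(f)\le\|f\|$. Multiplying $f$ by the indicator of a product set does not increase $\gamma(f)$.

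(b) For $d=2$ and symmetric $f$, the fourth powers of the terms of $\|f\|_\star$ are $\|f\star_1^1f\|^2$, $\|f\star_2^1f\|^2$ and $\int f^4$. These are the three quantities in the central limit theorem of \cite[Section 5.3]{PT}.

\medskip

\noindent\textbf{Definition B --} Let $X=\{X(h):h\in L^2(\mu)\}$ be a centered linear process with $\E X(h)^2$ proportional to $\|h\|^2$. For $a>0$, we say that $X$ satisfies (H$_a$) if, for every $h$,
\[
|\E e^{iX(h)}|\le e^{-a\Lambda(h)},\qquad\text{where }\ \Lambda(h)=\int\log(1+h^2)\,d\mu .
\]

Let $X_1,\dots,X_d$ be independent copies of $X$. The \emph{decoupled integral} $T_d$ is the continuous linear extension to $L^2(\mu^d)$ of the map $h_1\otimes\dots\otimes h_d\mapsto\prod_jX_j(h_j)$. In the same way one can integrate only some of the variables, possibly against different independent processes, and obtain a random kernel in the others. Such integrations commute, as one checks on elementary tensors.

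\begin{proposition}\label{P:dec}
For $a>0$ and integers $d,m\ge1$ there are $\varepsilon,C>0$, depending only on $(a,d,m)$, with the following property. If $X$ satisfies {\rm(H$_a$)} and $\gamma(f)\le\varepsilon\|f\|$, then
\[
|\E e^{iT_d(f)}|\le C(1+\|f\|)^{-m}.
\]
\end{proposition}

We need two lemmas. Fix $K>0$. Let $Y(h)$ be the integral of $h$ against a Poisson measure of intensity $\mu/K$ whose points carry independent uniform signs, so that $\E Y(h)^2=\|h\|^2/K$. Let $Y_1,Y_2,\dots$ be independent copies of $Y$.

\begin{lemma}\label{L:sample}
For every $h\in L^2(\mu)$, $\ \E\log(1+Y(h)^2)\le4\Lambda(h)/K$.
\end{lemma}

\begin{proof}
Let $h_1=h\mathbf 1_{\{|h|\le1\}}$ and $h_2=h-h_1$. For real $x,y$,
\[
\log(1+(x+y)^2)\le\log(1+2x^2)+\log(1+2y^2)\le2x^2+4\log(1+|y|).
\]
The variable $Y(h_2)$ is a finite sum, and $y\mapsto\log(1+|y|)$ is subadditive. So the expectation is at most $K^{-1}\int\big(2h_1^2+4\log(1+|h_2|)\big)d\mu$. The integrand is at most $4\log(1+h^2)$.
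\end{proof}

\begin{lemma}\label{L:contract}
Let $d\ge2$ and $\|f\|=1$. Let $g_b\in L^2(\mu^{d-1})$ be obtained by integrating the last variable of $f$ against $\sqrt K\,Y_b$. Then, with $C=C(d,K)$,
\[
\E\gamma(g_b)\le C\gamma(f),\qquad \E|\langle g_b,g_c\rangle-\delta_{bc}|\le C\gamma(f).
\]
\end{lemma}

\begin{proof}
Write $f=f'+f''$ with $\eta=\|f'\|_\star+\|f''\|\le2$, and accordingly $g_b=g_b'+g_b''$. Then $\E\|g_b''\|^2\le\eta^2$.

Let $u\in L^2\cap L^4$ be a Hilbert-valued function on $Z$, let $g=\sqrt K\,Y(u)$, and let $\beta$ be a bounded $4$-linear form. By the moment-cumulant formula, $\E\beta(g,g,g,g)$ is the sum of the three Gaussian pairings and of $K\int\beta(u,u,u,u)\,d\mu$. Applying this to the sections of $f'$ gives, for $\varnothing\ne A\subseteq[d-1]$,
\[
\E s_A(g_b')^4\le3s_A(f')^4+Ks_{A\cup\{d\}}(f')^4 .
\]

Next let $(A,B)$ be a partition of $[d-1]$ into non-empty sets. View $u_z=f'(\cdot,z)$ as an operator from $L^2(\mu^B)$ to $L^2(\mu^A)$, and take $\beta(v_1,v_2,v_3,v_4)=\mathrm{tr}(v_1v_2^*v_3v_4^*)$. The two non-crossing pairings are
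\[
\mathrm{tr}\Big[\Big(\int u_zu_z^*\,d\mu\Big)^2\Big]=t_A(f')^4,\qquad \mathrm{tr}\Big[\Big(\int u_z^*u_z\,d\mu\Big)^2\Big]=t_B(f')^4 .
\]
The crossing one is at most $t_B(f')^4$, because $|\mathrm{tr}[(u_zu_w^*)^2]|\le\mathrm{tr}(u_z^*u_zu_w^*u_w)$. Hence
\[
\E t_A(g_b')^4\le t_A(f')^4+2t_B(f')^4+Ks_{\{d\}}(f')^4 .
\]
Together these bounds give $\E\gamma(g_b)\le C\eta$.

Finally, $\mathrm{Var}\|g_b'\|^2=2t_{\{d\}}(f')^4+Ks_{\{d\}}(f')^4$, and $\E\langle g_b',g_c'\rangle^2=t_{\{d\}}(f')^4$ for $b\ne c$. Since $\E\|g_b'\|^2=\|f'\|^2=1+O(\eta)$, the Cauchy--Schwarz inequality gives $\E|\langle g_b,g_c\rangle-\delta_{bc}|\le C\eta$. Now take the infimum over the decompositions of $f$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:dec}]
We take $\|f\|=1$ and prove $|\E e^{i\lambda T_d(f)}|\le C\lambda^{-m}$ for $\lambda\ge1$. The proof is by induction on $d$, for all $m$ simultaneously.

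Let $d=1$ and $\delta^2=a/m$. Write $f=f'+f''$ with $\|f'\|_{L^4}+\|f''\|\le2\varepsilon$. Where $|f|>\delta$ we have $f^2\le16\delta^{-2}f'^4+4f''^2$. For small $\varepsilon$ it follows that $\int_{\{|f|\le\delta\}}f^2d\mu\ge1/2$. By concavity of the logarithm,
\[
a\Lambda(\lambda f)\ge\frac a{\delta^2}\log(1+\lambda^2\delta^2)\int_{\{|f|\le\delta\}}f^2d\mu\ge\frac m2\log(1+\lambda^2\delta^2),
\]
and (H$_a$) gives the claim.

Let $d\ge2$. Let $G\in L^2(\mu)$ be obtained by integrating the first $d-1$ variables of $f$ against $X_1,\dots,X_{d-1}$. Conditioning on these processes gives
\begin{equation}\label{cond}
|\E e^{i\lambda T_d(f)}|\le\E e^{-a\Lambda(\lambda G)} .
\end{equation}
Take $K=8m^2/a$, and take $Y_1,\dots,Y_m$ independent of the $X_j$. Let $\varepsilon'$ be the constant for $(a,d-1,m+1)$. Let $\Omega_0\in\sigma(Y_1,\dots,Y_m)$ be the event on which
\[
\Big\|\sum_b\xi_bg_b\Big\|\ge\frac{|\xi|}2\quad\text{for all }\xi\in\R^m,\qquad\text{and}\qquad\sum_b\gamma(g_b)\le\frac{\varepsilon'}2 .
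\]
By Lemma \ref{L:contract}, $\PP(\Omega_0)\ge1/2$ if $\varepsilon$ is small enough.

Consider the random vector
\[
V=\big(T_{d-1}(g_b)\big)_{b\le m}=\sqrt K\,\big(Y_b(G)\big)_{b\le m}.
\]
On $\Omega_0$, every kernel $g=\sum\xi_bg_b$ satisfies $\gamma(g)\le\varepsilon'\|g\|$. By induction, the conditional characteristic function of $V$ given the $Y_b$ is at most $C(1+|\xi|)^{-m-1}$ on $\Omega_0$. This bound is integrable over $\R^m$. Thus, under $\PP(\cdot\mid\Omega_0)$, the vector $V$ has a density bounded in terms of $(a,d,m)$.

For a fixed $h$, Lemma \ref{L:sample} and the non-negativity of the integrand give
\[
\E\Big[\log\Big(1+\sum_bY_b(h)^2\Big)\,\Big|\,\Omega_0\Big]\le\frac{8m}K\Lambda(h)=\frac am\Lambda(h).
\]
By Jensen's inequality,
\[
e^{-a\Lambda(h)}\le\E\Big[\Big(1+\sum_bY_b(h)^2\Big)^{-m}\,\Big|\,\Omega_0\Big].
\]
Since $G$ is independent of the $Y_b$, we may take $h=\lambda G$ and average. The right-hand side of (\ref{cond}) is therefore at most
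\[
\E\big[(1+\lambda^2|V|^2/K)^{-m}\mid\Omega_0\big]\le C\int_{\R^m}\frac{dv}{(1+\lambda^2|v|^2/K)^m}=C'\lambda^{-m},
\]
as required.
\end{proof}

\section{Multiple integrals with respect to independently scattered measures}

\subsection{Decay of the characteristic function}

Let $M$ be a centered independently scattered measure with control $\mu$. Thus its values on disjoint sets are independent, and $\E M(B)M(B')=\mu(B\cap B')$. Write $M(h)=\int h\,dM$. For disjoint sets $B_1,\dots,B_d$ of finite measure, the multiple integral $I_d=I_d^M$ sends the symmetrization of $\mathbf 1_{B_1\times\dots\times B_d}$ to $\prod_jM(B_j)$. It extends to the closed span $L^2_{s,0}(\mu^d)$ of these functions, with $\E I_d(f)^2=d!\|f\|^2$. Their finite linear combinations are called \emph{simple} kernels.

\medskip

\noindent\textbf{Definition C --} A random variable $R$ has \emph{degree less than $d$} if, for every measurable partition $(A_1,\dots,A_d)$ of $Z$, one can write $R=R_1+\dots+R_d$ with $R_j$ measurable with respect to the restriction of $M$ to $Z\setminus A_j$.

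\medskip

Constants and multiple integrals of order less than $d$ have this property. Indeed, split the kernel along products of the $A_j$; each piece then misses one of the sets.

\begin{theorem}\label{T:fourier}
For $a>0$ and $d,m\ge1$ there are $\varepsilon,C>0$, depending only on $(a,d,m)$, with the following property. Suppose that $M$ satisfies {\rm(H$_a$)}, that $f\in L^2_{s,0}(\mu^d)$ has $\gamma(f)\le\varepsilon\|f\|$, and that $R$ has degree less than $d$. Then
\[
\big|\E e^{i\lambda(I_d(f)+R)}\big|\le C(1+|\lambda|\,\|f\|)^{-m},\qquad\lambda\in\R .
\]
\end{theorem}

\begin{proof}
Approximate $f$ by a simple kernel, and assign the cells of that kernel independently and uniformly to $d$ classes. A given $d$-tuple of distinct cells receives the classes $1,\dots,d$ with probability $d^{-d}$. So there is a partition $(A_1,\dots,A_d)$ for which $g=f\mathbf 1_{A_1\times\dots\times A_d}$ satisfies $\|g\|\ge\frac12d^{-d/2}\|f\|$. Also $\gamma(g)\le\gamma(f)$.

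Put $F=I_d(f)+R$, and let $M'$ be an independent copy of $M$. For $e\in\{0,1\}^d$, let $F^e$ be $F$ computed from the noise which on $A_j$ equals $M$ if $e_j=0$ and $M'$ if $e_j=1$. Applying the Cauchy--Schwarz inequality $d$ times, we get
\[
|\E e^{i\lambda F}|^{2^d}\le\E\exp\Big(i\lambda\sum_e(-1)^{e_1+\dots+e_d}F^e\Big).
\]
The alternating sum cancels every term that misses some $A_j$. What remains is $d!$ times the integral of $g$ against the restrictions of $X=M-M'$ to $A_1,\dots,A_d$. These restrictions are independent, so the sum has the law of $d!\,T_d(g)$. The process $X$ satisfies (H$_a$), and we apply Proposition \ref{P:dec} with $2^dm$ in place of $m$.
\end{proof}

\subsection{L\'evy noises and normal convergence}

\noindent\textbf{Definition D --} We call $M$ a \emph{L\'evy noise} with exponent $\psi$ if $\mu$ is non-atomic and $\E e^{iM(h)}=\exp\int\psi(h)\,d\mu$, where
\[
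\psi(\lambda)=-\frac{\sigma^2\lambda^2}2+\int(e^{i\lambda x}-1-i\lambda x)\,\nu(dx),\qquad\sigma^2+\int x^2\nu(dx)=1 .
\]

From now on $\psi$ and $d$ are fixed, whereas $(Z,\mu)$ may vary along a sequence. We realize $M$ through a Gaussian measure and an independent Poisson measure. Conditioning on $M$ means conditioning on both.

We may assume that $M=M_1$, where $M_t=\overline M(\cdot\times[0,t])$ and $\overline M$ is a L\'evy noise on $Z\times[0,1]$ with control $\mu\otimes dt$. Cutting $[0,t]$ into $k$ equal intervals splits $M_t$ into $k$ independent \emph{pieces}.

For $1/2\le s<1$, let $M^*$ be the sum of $M_s$ and an independent copy of $M_1-M_s$. The pair $(M,M^*)$ is exchangeable. By Mehler's formula, the operator $P_sH=\E[H(M^*)\mid M]$ multiplies the $j$th It\^o chaos of the underlying Gaussian and Poisson measures by $s^j$. This coupling was applied to the Poisson chaos in \cite{DVZ}. For $F=I_d(f)$ we put
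\[
F^*=I_d^{M^*}(f),\qquad\Delta=F^*-F,\qquad\theta=1-s^d,\qquad W=I_{2d}(f\widetilde\otimes f),
\]
where the tilde denotes symmetrization. If $\E F^2=1$, the identity for $\|f\widetilde\otimes f\|$ in \cite{NuPe} reads
\begin{equation}\label{wick}
\E W^2=2+d!^2\sum_{r=1}^{d-1}\binom dr^2t_{[r]}(f)^4\ \in[2,C_d].
\end{equation}
Finally, let $f^{[\delta]}(z)$ equal $f(z)$ if $\|f(z_A,\cdot)\|\le\delta$ for all non-empty $A\subseteq[d]$, and $0$ otherwise. Then
\begin{equation}\label{trunc}
s_A(f^{[\delta]})^4\le\delta^2\|f\|^2 .
\end{equation}

Let $\Phi(u)=u^4$ for $|u|\le1$ and $\Phi(u)=2u^2-1$ otherwise. This is a convex increasing function of $u^2$, and $\Phi(u)\le\min(u^4,2u^2)$. The ratio $\Phi(cu)/\Phi(u)$ lies between $c^2$ and $c^4$.

\begin{lemma}\label{L:sections}
If $\nu\ne0$, there is $C=C(d,\nu)$ such that, for all $f$, all $\delta>0$ and all $s\in[1/2,1)$,
\[
\|f-f^{[\delta]}\|^2\le\frac{C\delta^2}{1-s}\,\E\Phi(\Delta/\delta).
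\]
\end{lemma}

\begin{proof}
By scaling we take $\delta=1$. Write $I^t_j$ for $I_j^{M_t}$. We use the adapted representation of \cite[Section 5.2]{PT}, for the resolution given by the sets $Z\times[0,t]$. It shows that $t\mapsto I_j^t(g)$ is a martingale, with a jump $jx\,I^{t-}_{j-1}(g(z,\cdot))$ at each Poisson point $(z,t,x)$.

The function $\Phi$ is superadditive in $u^2$. So the sum of $\Phi$ over the jumps of a martingale is at most $\Phi$ of the square root of its quadratic variation. The Burkholder--Davis--Gundy and Doob inequalities for $\Phi$ and the compensation formula then give, for $0<r<t\le1$,
\begin{align}
\E\Phi\big(I^t_j(g)-I^r_j(g)\big)&\ge c\int_r^t\!\!\iint\E\Phi\big(jx\,I^u_{j-1}(g(z,\cdot))\big)\,\nu(dx)\mu(dz)\,du\notag\\
&\ge c'(t-r)\int\E\Phi\big(I^r_{j-1}(g(z,\cdot))\big)\,\mu(dz).\label{jumps}
\end{align}
In the second line we used $\nu\neq0$ and the fact that $\E\Phi$ increases along a martingale. By convexity, the left-hand side is at most $16\,\E\Phi(I_j^t(g))$.

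For $1\le l\le d$ put
\[
a_l=\int\E\Phi\big(I_{d-l}^{2^{-l}}(f(x,\cdot))\big)\,\mu^l(dx).
\]
Since $I^1_d(f)-I^s_d(f)=-\E[\Delta\mid\overline M]$, Jensen's inequality and (\ref{jumps}) give $a_1\le C(1-s)^{-1}\E\Phi(\Delta)$. Applying (\ref{jumps}) to sections, with $t=2^{-l}$ and $r=t/2$, gives $a_{l+1}\le Ca_l$. By convexity in $u^2$,
\[
Ca_l\ge\int\Phi(\|f(x,\cdot)\|)\,\mu^l(dx)\ge\int\|f(x,\cdot)\|^2\mathbf 1_{\{\|f(x,\cdot)\|>1\}}\,\mu^l(dx).
\]
Summing over the non-empty subsets of $[d]$ finishes the proof.
\end{proof}

\begin{proposition}\label{P:kernels}
Let $F_n=I_d(f_n)$ have unit variance and converge in law to $N$.
\begin{enumerate}
\item If $\nu\ne0$, then $\|f_n-f_n^{[\delta]}\|\to0$ for every $\delta>0$, and $\gamma(f_n)\to0$.
\item If $\nu=0$, then $\gamma(f_n)\to0$ after $(M,\mu,f_n)$ is replaced by $(\sqrt{c_n}M,c_n\mu,c_n^{-d/2}f_n)$ with $c_n$ large enough. This changes neither $\psi$ nor $F_n$.
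\end{enumerate}
\end{proposition}

\begin{proof}
(\textit{Step 1: the square}) Split $M$ into $k\ge2d$ pieces, and let $\E_j$ denote integration over the $j$th piece. The Hoeffding projection
\[
\Pi=\sum_{|S|=2d}\ \prod_{j\in S}(1-\E_j)\prod_{j\notin S}\E_j
\]
is orthogonal on $L^2$ and bounded on $L^1$. The Hoeffding decomposition of $F=I_d(f)$ has the form $\sum_{|S|\le d}F_S$. For $|S|=d$, the term $F_S$ is $d!$ times the decoupled integral of $f$ against the pieces in $S$. A product $F_SF_{S'}$ is annihilated by $\Pi$ unless $|S\cup S'|=2d$, and in that case it is left fixed. Therefore
\begin{equation}\label{Pi}
\Pi F^2=W^{(k)}:=\sum_{|S|=|S'|=d,\ S\cap S'=\varnothing}F_SF_{S'},\qquad\E(W-W^{(k)})^2\le\frac{C_d}k\,\E W^2 .
\end{equation}
The inequality holds because $W^{(k)}$ is the multiple integral against $\overline M$ of $f\widetilde\otimes f$, restricted to the set where the $2d$ time variables lie in different intervals.

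Let $U_n=\min(F_n^2,b_n)$, where $b_n\to\infty$ so slowly that $\E U_n\to1$ and $\E U_n^2\to3$. Then $F_n^2-U_n\to0$ in $L^1$. Hence $\Pi U_n-W_n^{(k)}$ tends to $0$ in $L^1$, and it is bounded in $L^2$.

The $F_n^2$ are uniformly integrable. So are the squares of the Hoeffding components of $F_n$, and by independence so are the $(W_n^{(k)})^2$. It follows that
\[
\E[U_nW_n^{(k)}]-\E(W_n^{(k)})^2=\E\big[(\Pi U_n-W_n^{(k)})W_n^{(k)}\big]\to0 .
\]
Letting $k\to\infty$ and using (\ref{Pi}), we get $\E[U_nW_n]-\E W_n^2\to0$. Thus
\[
\E(U_n-1-W_n)^2=2-\E W_n^2+o(1).
\]
Comparison with (\ref{wick}) gives
\begin{equation}\label{step1}
t_A(f_n)\to0\quad(A\ne\varnothing,[d]),\qquad\E W_n^2\to2,\qquad U_n-1-W_n\to0\ \text{ in }L^2 .
\end{equation}

(\textit{Step 2: the increments}) Fix $s$, and let $(N,N^*)$ be a limit in law of $(F_n,F_n^*)$ along a subsequence. The pair is exchangeable, and $\E[N^*\mid N]=s^dN$ by uniform integrability. The $U_n^2$ are uniformly integrable too, so (\ref{step1}) gives
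\[
\E[N^2N^{*2}]=\lim\E[U_nP_sU_n]=1+2s^{2d}.
\]
Hence $\E(N^*-N)^4=6-24s^d+6(1+2s^{2d})=12\theta^2$. Since $\Phi$ has quadratic growth,
\[
\limsup_n\E\Phi(\Delta_n/\delta)\le12\theta^2/\delta^4 .
\]

(\textit{Step 3: conclusion}) Let $\nu\ne0$. Apply Lemma \ref{L:sections} and let $s\to1$, to obtain $\|f_n-f_n^{[\delta]}\|\to0$. Now $t_A(f_n^{[\delta]})\le t_A(f_n)+\|f_n-f_n^{[\delta]}\|\to0$. By (\ref{trunc}), $\limsup\gamma(f_n)\le C\sqrt\delta$ for every $\delta>0$.

Let $\nu=0$. The rescaling preserves $\|\cdot\|$ and $t_A$, and multiplies $s_A^4$ by $c_n^{-|A|}$. It suffices to take for $f_n'$ a simple kernel within distance $1/n$ of $f_n$, and then to take $c_n$ large.
\end{proof}

\section{Local limit theorems}

\subsection{Convergence of densities}

\noindent\textbf{Definition E --} Random variables or vectors $F_n$ \emph{converge smoothly} to $F$ if, for every $k$, they have $C^k$ densities for all large $n$, and the derivatives up to order $k$ converge uniformly to those of $p_F$.

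\begin{theorem}\label{T:main}
For an exponent $\psi$ as in Definition D, the following are equivalent.
\begin{enumerate}
\item Condition {\rm(HW)} holds.
\item For every $d\ge1$, every sequence $F_n=I_d(f_n)$ with $\E F_n^2=1$ that converges in law to $N$ converges smoothly.
\item The variables $M(B_n)/\sqrt n$, where $\mu(B_n)=n$, converge smoothly to $N$.
\end{enumerate}
When they hold, in Point 2 all derivatives of the densities also converge in $L^1(\R)$, the Fisher information of $F_n$ tends to $1$, and the entropy of $F_n$ relative to $N$ tends to $0$.
\end{theorem}

\noindent\textbf{Examples --} For the centered Gamma noise, $-\mathrm{Re}\,\psi(\lambda)=\frac12\log(1+\lambda^2)$, so (HW) holds. It also holds for tempered stable noises, for noises with $\sigma>0$, and for $\nu$ proportional to $\sum_{j\ge1}\delta_{1/j}$. It fails for compound Poisson noises.

\medskip

\noindent\textbf{Remark --} The condition on the variances cannot be dropped. Take the Gamma noise and disjoint sets with $\mu(A_n)=1/n$ and $\mu(B_n)=n$. Then $-nM(A_n)\to1$ in probability, so the double integral $-nM(A_n)\cdot M(B_n)/\sqrt n$ converges in law to $N$. The two factors are independent and have positive continuous densities near $0$. The density of their product is therefore unbounded.

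\medskip

\begin{proof}[Proof of Theorem \ref{T:main}]
(\textit{1 implies 2}) The function $-\mathrm{Re}\,\psi$ is continuous and equivalent to $\lambda^2/2$ at the origin. It has no other zero, since all integer multiples of a zero would be zeros. So (HW) gives $-\mathrm{Re}\,\psi(\lambda)\ge a\log(1+\lambda^2)$ for some $a>0$, and every L\'evy noise with exponent $\psi$ satisfies (H$_a$).

By Proposition \ref{P:kernels} and Theorem \ref{T:fourier}, for each $k$ and all large $n$,
\[
|\E e^{i\lambda F_n}|\le C_k(1+|\lambda|)^{-k-2}.
\]
Fourier inversion and dominated convergence give Point 2.

(\textit{The last assertion}) Suppose only that $\E F_n^2=1$ and that $F_n$ converges smoothly to $N$. Write $p=p_{F_n}$. On an interval $J$ of length one, for $0<h\le1$ and $j<k$, we have the interpolation inequality
\[
\sup_J|p^{(j)}|\le C\Big(h^{-j-1}\int_Jp+h^{k-j}\|p^{(k)}\|_\infty\Big).
\]
Take $k=3j+2$ and $h=(\int_Jp)^{1/(k+1)}$. Chebyshev's inequality gives, for large $n$,
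\begin{equation}\label{dom}
|p^{(j)}(x)|\le C_j(1+|x|)^{-4/3}.
\end{equation}
This proves the convergence in $L^1(\R)$.

Let $S(x)=\sup_{|y-x|\le1}|p''(y)|$. Since $p\ge0$, Taylor's formula gives $|p'|\le p/h+hS/2$ for $0<h\le1$. Optimizing in $h$, we get $p'^2/p\le2S+4p$. By (\ref{dom}) and dominated convergence, $\int p'^2/p\to1$. The Gaussian logarithmic Sobolev inequality then gives the claim on entropy.

(\textit{2 implies 3, and 3 implies 1}) Point 3 is a special case of Point 2, by the classical central limit theorem. If it holds, (\ref{dom}) shows that for some $n$ the density of $M(B_n)$ has an integrable derivative. Then $e^{n\,\mathrm{Re}\,\psi(\lambda)}\le C/|\lambda|$, which implies (HW).
\end{proof}

Since Theorem \ref{T:fourier} ignores terms of lower degree, only the leading term has to be asymptotically Gaussian.

\begin{corollary}\label{C:vector}
Assume {\rm(HW)}. Let $F_n^j=I_d(f_n^j)+R_n^j$, $1\le j\le q$, where the $R_n^j$ have degree less than $d$. Suppose that each $I_d(f_n^j)$ has unit variance and converges in law to $N$, and that the covariance matrix of these $q$ integrals has an invertible limit. If $(F_n^1,\dots,F_n^q)$ converges in law, to any limit, then it converges smoothly.
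\end{corollary}

\begin{proof}
For $f=\sum_j\xi_jf_n^j$ and large $n$ we have $\|f\|\ge c|\xi|$. By Proposition \ref{P:kernels}, $\gamma(f)=o(1)|\xi|$ uniformly in $\xi$. For each $m$ and all large $n$, Theorem \ref{T:fourier} thus bounds the joint characteristic function by $C_m(1+|\xi|)^{-m}$. We conclude by Fourier inversion.
\end{proof}

Our argument does not cover vectors whose components have different leading orders.

\subsection{A fourth moment bound for densities}

\begin{theorem}\label{T:rate}
Assume {\rm(HW)}. For $d\ge1$ and $k\ge0$ there are $\kappa_0,C>0$, depending only on $(\psi,d,k)$, with the following property. If $F=I_d(f)$ has unit variance and $\kappa=\E F^4-3\le\kappa_0$, then $F$ has a $C^k$ density and
\[
\|p_F^{(k)}-\phi^{(k)}\|_\infty\le C\sqrt\kappa .
\]
\end{theorem}

\begin{proof}
(\textit{Step 1: moments of the pair}) This step follows \cite{DP,DVZ}. Since $F^2\in L^2$, (\ref{Pi}) gives $\E[F^2W]=\E W^2$. So $H=F^2-1-W$ is orthogonal to $1$ and to $W$, and by (\ref{wick}),
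\[
\E H^2=\E F^4-1-\E W^2\le\kappa .
\]
The variable $F^2$ has no component in a chaos of order $j>2d$. Indeed, split $M$ into $j$ pieces. Each product $F_SF_{S'}$ misses a piece, so $F^2$ is orthogonal to all products of $j$ first-chaos variables, one from each piece. This forces its $j$th kernel to vanish.

Using $P_sF=s^dF$ and $P_sW=s^{2d}W$, we find
\[
Q:=\E[\Delta^2\mid M]-2\theta=\theta^2W+(1-2s^d+P_s)H .
\]
On the chaoses of order at most $2d$, the last operator has eigenvalues in $[0,2\theta]$. Similarly,
\begin{align*}
\E\Delta^4&=(2-8s^d)\E F^4+6\E[F^2P_sF^2]\\
&\le\theta(8+8\E H^2-4\E W^2)+6\theta^2\E W^2\le8\theta\kappa+C\theta^2 .
\end{align*}
Since $\E\Delta^2=2\theta$, we conclude that
\begin{equation}\label{weights}
\limsup_{s\to1}\ \theta^{-1}\big(\E|Q|+\E|\Delta|^3\big)\le6\sqrt\kappa .
\end{equation}

Let $\chi(\lambda)=\E e^{i\lambda F}$. By exchangeability, $\E[\Delta(e^{i\lambda F^*}-e^{i\lambda F})]=2\theta\,\E[Fe^{i\lambda F}]$. Taylor's formula turns this into
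\begin{equation}\label{ode}
-2i\theta\,(\chi'+\lambda\chi)(\lambda)=i\lambda\,\E[Qe^{i\lambda F}]-\lambda^2\int_0^1(1-r)\,\E\big[\Delta^3e^{i\lambda(F+r\Delta)}\big]dr .
\end{equation}
We also have
\begin{equation}\label{solve}
\chi(\lambda)-e^{-\lambda^2/2}=e^{-\lambda^2/2}\int_0^\lambda e^{u^2/2}\big(\chi'(u)+u\chi(u)\big)du .
\end{equation}
Relations (\ref{weights})--(\ref{solve}) show that $\kappa\to0$ forces convergence in law to $N$. By Proposition \ref{P:kernels}, we can therefore make $\gamma(f)$ as small as we like by choosing $\kappa_0$ small, after a rescaling if $\nu=0$.

(\textit{Step 2: decay with a weight}) Split $M_s$ into $q=3d+1$ pieces. Each product of three Hoeffding components of $\Delta$ misses a piece. Hence $\prod_j(1-\E_j)\Delta^3=0$, that is,
\[
\Delta^3=\sum_{\varnothing\ne S\subseteq[q]}(-1)^{|S|+1}\Big(\prod_{j\in S}\E_j\Big)\Delta^3 .
\]
Each summand has $L^1$ norm at most $\E|\Delta|^3$ and does not depend on some piece $M'$.

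Conditionally on all the other noises, $F+r\Delta=(1-r)F+rF^*$ equals $I_d^{M'}(f)$ plus integrals of lower order. The piece $M'$ has exponent $\psi$ and control $(s/q)\mu$. This change of control alters $\gamma(f)$ and $\|f\|$ by factors bounded in terms of $d$. Theorem \ref{T:fourier} thus gives, for any fixed $m$ and small enough $\kappa_0$,
\[
\big|\E[\Delta^3e^{i\lambda(F+r\Delta)}]\big|\le C\,\E|\Delta|^3\,(1+|\lambda|)^{-m},
\]
uniformly in $r$ and $s$. The variable $Q$ lies in the chaoses of order at most $2d$. The same argument, with $M$ split into $q$ pieces, gives $|\E[Qe^{i\lambda F}]|\le C\,\E|Q|\,(1+|\lambda|)^{-m}$.

Insert these bounds in (\ref{ode}), divide by $\theta$ and let $s\to1$. By (\ref{weights}),
\[
|\chi'(\lambda)+\lambda\chi(\lambda)|\le C\sqrt\kappa\,(1+|\lambda|)^{2-m}.
\]
By (\ref{solve}), the same bound holds for $|\chi(\lambda)-e^{-\lambda^2/2}|$. Take $m=k+4$ and invert the Fourier transform.
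\end{proof}

\subsection{Arbitrary limits and total variation}

We shall use the following theorem of Kosov \cite{Ko}. If $P$ is a polynomial of degree at most $d$ in a log-concave random vector of any dimension, and $P$ has standard deviation $v>0$, then
\begin{equation}\label{kosov}
d_{TV}(P+h,P)\le C_d\,(|h|/v)^{1/d},\qquad h\in\R .
\end{equation}

\begin{theorem}\label{T:TV}
Suppose that $\nu(dx)\ge\ell(x)\,dx$, with $\ell\ge0$ lower semicontinuous. Let $F_n=I_d(f_n)$ converge in law to $F$, with $\E F_n^2=\E F^2=1$. Then $d_{TV}(F_n,F)\to0$ in each of the following cases:
\begin{enumerate}
\item $\int\ell=\infty$;
\item $\int\ell>0$ and $F$ is Gaussian.
\end{enumerate}
In Case 1 the law of $F$ is absolutely continuous. In particular, so is the law of every non-zero multiple integral.
\end{theorem}

\noindent\textbf{Remark --} Case 1 covers the Gamma and tempered stable noises. Case 2 covers many compound Poisson noises, for which Theorem \ref{T:main} excludes smooth convergence in general. We do not claim that these conditions are necessary.

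\medskip

\begin{proof}
We isolate a uniform component of the jumps, in the spirit of the splitting in \cite{BC}. Let $0<\beta<\int\ell$. By lower semicontinuity, $\ell$ dominates a step function of integral $\beta$, built on finitely many intervals of a common length $2b$. The corresponding jumps of $M$ sit at the points $z_i$ of a Poisson process of intensity $\beta\mu$. They have the form $y_i+b\zeta_i$, where the $\zeta_i$ are independent, uniform on $[-1,1]$, and independent of everything else. Put
\[
S(f)=\sum_{i_1,\dots,i_d\text{ distinct}}f(z_{i_1},\dots,z_{i_d})^2 .
\]

Let $f$ be simple, and condition on everything but the $\zeta_i$. Then $I_d(f)$ is a multi-affine polynomial of degree at most $d$ in finitely many $\zeta_i$. Its terms of degree $d$ alone have variance $d!(b^2/3)^dS(f)$. By (\ref{kosov}),
\begin{equation}\label{shift}
d_{TV}\big(I_d(f)+h,I_d(f)\big)\le\E\min\big(1,\ C_d\,b^{-1}|h|^{1/d}S(f)^{-1/(2d)}\big).
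\end{equation}
This extends to every $f$. Indeed, $f\mapsto S(f)$ is continuous from $L^2(\mu^d)$ to $L^1(\PP)$, and $d_{TV}$ is lower semicontinuous under weak convergence.

Suppose that $\delta$ satisfies
\begin{equation}\label{half}
\|f_n^{[\delta]}\|^2\ge\tfrac12\|f_n\|^2=\frac1{2\,d!}\qquad\text{for all large }n .
\end{equation}
The variable $S(f_n^{[\delta]})\le S(f_n)$ has mean at least $\beta^d/(2\,d!)$. By the variance formula for Poisson $U$-statistics and (\ref{trunc}),
\[
\mathrm{Var}\,S(f_n^{[\delta]})=\sum_{r=1}^dr!\binom dr^2\beta^{2d-r}s_{[r]}(f_n^{[\delta]})^4\le C_d\,\delta^2\beta^{2d}(\beta^{-1}+\beta^{-d}).
\]
Chebyshev's inequality and (\ref{shift}) give, for all large $n$ and all $h$,
\[
d_{TV}(F_n+h,F_n)\le C_d\,\delta^2(\beta^{-1}+\beta^{-d})+C(d,\beta,b)\,|h|^{1/d}.
\]

The first term can be made arbitrarily small. In Case 1, the $F_n^2$ are uniformly integrable, so Lemma \ref{L:sections} with $s=1/2$ gives (\ref{half}) for some large $\delta$. We then take $\beta$ large. In Case 2 we fix $\beta$, and Proposition \ref{P:kernels} gives (\ref{half}) for every $\delta>0$.

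Consequently, for an independent standard Gaussian variable $N$,
\[
\lim_{\eta\to0}\limsup_nd_{TV}(F_n+\eta N,F_n)=0 .
\]
By lower semicontinuity, $d_{TV}(F+\eta N,F)\to0$ as $\eta\to0$, so $F$ has a density. For fixed $\eta$, weak convergence and Scheff\'e's lemma give $d_{TV}(F_n+\eta N,F+\eta N)\to0$. The triangle inequality proves the convergence. For the last assertion, take a constant sequence.
\end{proof}

\section{Applications}

\subsection{Homogeneous sums}

When $\mu$ is the counting measure, Theorem \ref{T:fourier} gives a local limit theorem for homogeneous sums of every degree. The inputs may have a singular law.

\begin{corollary}
Let $X_1,X_2,\dots$ be i.i.d., centered and of unit variance, with $|\E e^{i\lambda X_1}|=O(|\lambda|^{-b})$ for some $b>0$. Let
\[
F_n=\sum_{i_1,\dots,i_d\le n}f_n(i_1,\dots,i_d)X_{i_1}\cdots X_{i_d},
\]
where $f_n$ is symmetric and vanishes on diagonals. Suppose that $\E F_n^2=1$ and $\max_i\|f_n(i,\cdot)\|\to0$. If $F_n$ converges in law to $N$, then it converges smoothly.
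\end{corollary}

\begin{proof}
The assumptions give $|\E e^{i\lambda X_1}|\le(1+\lambda^2)^{-a}$ for some $a>0$, so (H$_a$) holds. By Rotar's invariance principle \cite{Ro}, when $\max_i\|f_n(i,\cdot)\|\to0$ the limit law is unchanged if the $X_i$ are replaced by standard Gaussian variables. For Gaussian inputs, normal convergence is equivalent to $t_A(f_n)\to0$ for all $A\ne\varnothing,[d]$, by \cite{NuPe}. Also $s_A(f_n)^4\le\max_i\|f_n(i,\cdot)\|^2\to0$. Hence $\gamma(f_n)\to0$, and Theorem \ref{T:fourier} applies.
\end{proof}

\subsection{Example: polynomial functionals of moving averages}

Let $M$ be a L\'evy noise on $\R$ with Lebesgue control, satisfying (HW) and having moments of order $d\ge2$. Let $g\in L^1\cap L^\infty$, and put
\[
\xi_t=M(g(t-\cdot)),\qquad\rho(t)=\E\xi_0\xi_t .
\]
Assume $\int\rho^d>0$, which is automatic when $d$ is even and $g\ne0$. For a monic polynomial $P$ of degree $d$, consider
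\[
F_T=\frac1{\sqrt T}\int_0^T\big(P(\xi_t)-\E P(\xi_t)\big)dt,\qquad f_T=\frac1{\sqrt T}\int_0^Tg(t-\cdot)^{\otimes d}\,dt .
\]

Given a partition $(A_1,\dots,A_d)$ of $\R$, write $\xi_t=\sum_j\xi_t^j$ accordingly. The only term of $P(\xi_t)$ that involves every set is $d!\prod_j\xi_t^j$. Hence $F_T-I_d(f_T)$ has degree less than $d$.

Next, $\|f_T\|^2\to\int\rho^d$. All sections of $f_T$ have norm $O(T^{-1/2})$, so $s_A(f_T)^4=O(1/T)$. For $|A|=r$ with $0<r<d$,
\[
t_A(f_T)^4=\frac1{T^2}\int_{[0,T]^4}\rho(t_1-t_2)^r\rho(t_2-t_3)^{d-r}\rho(t_3-t_4)^r\rho(t_4-t_1)^{d-r}\,dt=O(1/T),
\]
because $\rho\in L^1\cap L^\infty$. By Theorem \ref{T:fourier}, $F_T$ converges smoothly whenever it converges in law. In particular, under (HW), central limit theorems for the time-averaged square of a stationary Ornstein--Uhlenbeck process, of the kind proved in \cite{PT2}, hold for the densities and all their derivatives.

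\end{document}
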